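\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\CP}{{\mathbb C}P^\infty}
\newcommand{\OP}{{\mathbb O}P^2}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Cay}{{\mathcal C}}
\newcommand{\Wit}{{\mathcal W}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Cayley plane bundles at the primes 2 and 3]{Cayley Plane Bundles and the Witten Genus at the Primes 2 and 3}
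\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N22; Secondary 55N34, 57R20, 58J26}

\begin{abstract}
Once 6 is inverted, the kernel of the Witten genus on string bordism consists of Cayley plane bundles. We show that this fails at each of the primes 2 and 3, even if torsion is ignored and the genus is refined to $tmf$. The obstruction is a $K(2)$--local characteristic class which is invariant under the automorphisms of the supersingular elliptic curve. Its cubical structure shows that it detects infinitely many algebraically independent bordism classes.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
The kernels of several classical genera can be described by fibre bundles. By the work of Stolz \cite{St92} and of Kreck and Stolz \cite{KS}, a spin manifold has trivial invariant in $KO_*$ exactly when it is bordant to the total space of an ${\mathbb H}P^2$--bundle with structure group $PSp(3)$. This is the main step in Stolz's theorem on positive scalar curvature. It also shows how to recover real $K$--theory from spin bordism: one divides by these bundles and inverts a Bott manifold.

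For string manifolds the corresponding fibre is the Cayley plane $\OP=F_4/Spin(9)$. By a \emph{Cayley plane bundle} we mean the total space of a smooth $\OP$--bundle with structure group $F_4$ over a closed manifold. The Cayley plane bundles which are string manifolds, taken with all of their string structures, form an ideal $\Cay$ in $MString_*$. The Witten genus vanishes on $\Cay$ \cite{St96}, and rationally $\Cay$ is the whole kernel (see \cite{Des}). The strongest result in this direction is due to McTague \cite{McT}, who proved that the two ideals agree away from 6.

At the primes 2 and 3 the kernel of the Witten genus contains torsion classes of dimension less than 16. Hence the integral problem has to be posed for the orientation
$$\sigma: MString\lra tmf$$
of Ando, Hopkins and Rezk \cite{AHR}, or else modulo the torsion ideal $\Tors$. The analogue of the spin theorem would say that \emph{every string manifold $M$ with $\sigma(M)=0$ is bordant to a Cayley plane bundle}. As far as we know, this has been open at both primes. We will show that it is false at both.

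Our method comes from the work of Laures and Olbermann \cite{LO} on the cohomology of $BString$, which builds on \cite{L}. They regard a multiplicative class as the difference of two orientations, prove that it is invariant under an involution, and decide what it detects from one coefficient of its cubical structure. We replace their involution by the automorphism group of the supersingular curve, and their single class by a universal family.

Let $p$ be 2 or 3, let $k=\overline{\F}_p$, and let $G$ be the automorphism group of the supersingular elliptic curve over $k$. It acts on the Lubin--Tate theory $E$ of the curve. For a coordinate $x\in \tilde E^0\CP$ and variables $t=(t_1,t_2,\ldots)$ set
\begin{equation}\label{wh}
w=\prod_{g\in G}g(x),\qquad h=1+t_1w+t_2w^2+\cdots .
\end{equation}
For a real vector bundle $\xi$ let $r(\xi)$ be the product of the values of $h$ on the $E$--Chern roots of $\xi\otimes\CC$. We write $\int_M$ for integration with respect to the Witten orientation, $\nu_M$ for the stable normal bundle, and $\epsilon:E_*\to k$ for reduction modulo the maximal ideal with the periodicity class set to 1. The obstruction is the following genus.

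\begin{thm}\label{obstruction}
There is an integer $m>0$ such that the ring homomorphism
$$\gamma: MString_*\lra k[t_1,t_2,\ldots],\qquad \gamma(M)=\epsilon\int_M r(\nu_M)^m,$$
vanishes on $\Cay$ and on all torsion classes.
\end{thm}

At $p=2$ this rests on a classical coincidence: the 24 short roots of $F_4$ and the 24 automorphisms of the curve can both be identified with the units of the Hurwitz quaternions.

For $t=0$ the genus $\gamma$ is the value of the Witten genus on the supersingular curve. The cubical structure of $r$ shows that $\gamma$ carries far more information than that, and a splitting theorem of Hovey and Ravenel \cite{HR} allows us to realize this information by closed manifolds. This leads to the main theorem.

\begin{thm}\label{main}
The ideal $\Cay$ of Cayley plane bundles has the following properties.
\begin{enumerate}
\item
For $p=2$ and for $p=3$ the ring $MString_*/(p,\Cay,\Tors)$ contains a polynomial $\F_p$--algebra on infinitely many homogeneous generators.
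\item
There is a closed string manifold $M$ with $\sigma(M)=0$ in $\pi_*tmf$ such that, for all $a\in\Z$ and $j\geq 1$, the relation
$$a\,[M]^j\in\Cay+\Tors$$
implies that $a$ is divisible by $6$.
\item
The same holds with $[M]^j$ replaced by $[D]\,[M]^j$, where $D$ is any string manifold whose Witten genus is, up to sign, a power of the discriminant.
\end{enumerate}
\end{thm}

Thus both primes have to be inverted in McTague's theorem. By (3), dividing by Cayley plane bundles and inverting a periodicity manifold does not produce the ring $\pi_*TMF$ at either prime. The proof is an existence proof, and it does not give the smallest dimension in which such an $M$ occurs.

Section \ref{classes} introduces the class $r$ and proves Theorem \ref{obstruction}. It uses the known vanishing of the Witten class along the fibres of a Cayley plane bundle, for which we include a short proof in Appendix \ref{fibre}. In Section \ref{cubical} we treat $r^m$ as a difference class and evaluate it on $E$--homology by means of its cubical structure. The necessary coefficients are computed in Appendix \ref{coeff}. Section \ref{manifolds} passes from homology classes to manifolds and completes the proof of Theorem \ref{main}.

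\section{Invariant classes and Cayley plane bundles}\label{classes}
This section contains the construction of $\gamma$ and the proof of the first theorem. We begin by collecting the facts about the curve and its cohomology theory.

Fix $p\in\{2,3\}$. Let $C$ be the supersingular elliptic curve over $k$, let $\Gamma$ be its formal group, and let $P$ be the Sylow $p$--subgroup of $G=\mathrm{Aut}(C)$. The ring $\End(C)$ has no zero divisors and embeds in $\End(\Gamma)$. For $p=2$ it is the Hurwitz order, and
\begin{equation}\label{hurwitz}
P=\{\pm1,\pm\bi,\pm\bj,\pm\bk\},\qquad G\setminus P=\{\tfrac12(\pm1\pm\bi\pm\bj\pm\bk)\}.
\end{equation}
For $p=3$ the group $G$ has order 12, and $P$ is generated by an element $\omega$ with $1+\omega+\omega^2=0$. See \cite{Deu} and \cite[Appendix A]{Sil}.

The Lubin--Tate theory of $(k,\Gamma)$ has coefficients $E_*=W(k)[\![u_1]\!][u^{\pm1}]$. Put $\m=(p,u_1)$. The ring map $\epsilon:E_*\to k$ kills $\m$ and sends $u$ to 1. The group $G$ acts on $E$ by ring maps which fix $W(k)$. For $g\in G$ the series $g(x)\in E_0[\![x]\!]$ reduces modulo $\m$ to the automorphism of $\Gamma$ given by $g$. (In the opposite convention one gets $g^{-1}$. This makes no difference below, where only orbits occur.) A $p$--group acts trivially on a one--dimensional $k$--vector space, so $\epsilon$ is $P$--invariant.

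There is a ring map $tmf\to E$ which is $G$--invariant up to homotopy \cite[Chapter 12]{DFHH}. We also write $\sigma$ for the composite $MString\to E$. For a closed string manifold $M$ of dimension $n$ it defines an $E_0$--linear and $G$--equivariant map
$$\int_M: E^0M\lra E_n .$$
Its target is torsion free, and by \cite{AHR} it is given rationally by
\begin{equation}\label{RR}
\int_M y=\langle ch(y)\,\Wit(TM),[M]\rangle .
\end{equation}
Here $ch$ is the Chern--Dold character, and $\Wit$ is the multiplicative class with characteristic series $z/s(z)$ for the Weierstrass sigma function $s$. The coefficients of $s$ are rational modular forms, which we view in $E_*\otimes\Q$.

Let $\xi$ be a real vector bundle and let $x_1,x_2,\ldots$ be the formal $E$--Chern roots of $\xi\otimes\CC$. With $h$ as in \eqref{wh}, expand
$$r(\xi)=\prod_j h(x_j)=\sum_I r_I(\xi)\,t^I$$
as a sum over the monomials in $t$. Each $r_I$ is a symmetric power series in the $x_j$ and hence comes from $E^0BU$. It is $G$--invariant because $w$ is. For any given bound, almost all $r_I$ have no terms of degree below that bound. So over a finite complex $X$ the sum is finite, and $r(\xi)$ is a unit of $E^0(X)[t]$. The class $r$ is stable and takes direct sums to products.

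It follows that, for every $m>0$, the assignment $M\mapsto\int_Mr(\nu_M)^m$ is a ring homomorphism from $MString_*$ to the torsion free ring $E_*[t]$. In particular, $\gamma$ is a ring homomorphism which vanishes on torsion classes.

The invariance of $r$ will be used through a standard property of the norm.

\begin{lemma}\label{norm}
Let $P$ act on a commutative $\F_p$--algebra $A$, and let $\varphi$ be a $P$--invariant additive map from $A$ to an $\F_p$--vector space. Suppose that $y\in A^P$ lies in the ideal of $A$ generated by the elements $ga-a$ with $g\in P$ and $a\in A$. Then $\varphi(y^{|P|}b)=0$ for all $b\in A^P$.
\end{lemma}
\begin{proof}
Let $\mathfrak t$ be the sum of the images of the transfers $\tr_H^P:A^H\to A^P$ for all proper subgroups $H$. This is an ideal of $A^P$. It is annihilated by $\varphi$, since $\varphi(\tr_H^Pa)=[P:H]\,\varphi(a)=0$.

The norm $N(a)=\prod_{g\in P}ga$ satisfies
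$$N(a+a')=\sum_{K\subseteq P}\ \prod_{g\in K}ga\prod_{g\notin K}ga'.$$
The group permutes the subsets $K$ by translation and fixes only $\emptyset$ and $P$. Every other orbit contributes an element of $\mathfrak t$. Hence $N:A\to A^P/\mathfrak t$ is a ring homomorphism. It takes the same value on $ga$ and on $a$, so it kills $y$. This means that $y^{|P|}=N(y)$ lies in $\mathfrak t$.
\end{proof}

Next we turn to the structure group. Let $T$ be a maximal torus of $Spin(9)\subset F_4$. The vector representation $V$ of $Spin(9)$ has the weights $0,\pm\lambda_1,\ldots,\pm\lambda_4$, and the spin representation $U$ has the sixteen weights $\frac12(\pm\lambda_1\pm\lambda_2\pm\lambda_3\pm\lambda_4)$. The isotropy representation of $\OP$ is $U$. The 26--dimensional representation $\rho$ of $F_4$ restricts to
\begin{equation}\label{branch}
\rho|_{Spin(9)}\cong 1\oplus V\oplus U,
\end{equation}
see \cite{Ad}. We use the same letters for the associated vector bundles.

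The complexifications of $V$ and $\rho$ induce a $G$--equivariant ring map
$$E^0(BU(9)\times BU(26))\lra E^0BT.$$
Let $\Lambda$ be its image. This is a complete Noetherian local ring which contains all $r_I(V)$ and $r_I(\rho)$. Let $J$ be the ideal of $\Lambda$ generated by $\m$ and by the elements $ga-a$ with $g\in P$ and $a\in\Lambda$.

\begin{prop}\label{cube}
There is a power $q$ of $p$ such that the coefficient of every monomial $t^I$ in $(r(V)^3-r(\rho))^q$ belongs to $J$.
\end{prop}
\begin{proof}
The ring $\Lambda/J$ is a Noetherian $\F_p$--algebra, so some power of the Frobenius kills its nilradical. Hence it is enough to show that $r(V)^3$ and $r(\rho)$ agree modulo each prime ideal $\mathfrak p\supseteq J$.

The characters $\lambda_1,\lambda_2,\lambda_3$ and $\frac12\sum\lambda_i$ form a basis of the character group of $T$, and $E^0BT$ is the power series ring over $E_0$ on their Euler classes. These classes are Chern roots of $\rho\otimes\CC$. They are therefore nilpotent modulo the maximal ideal of $\Lambda$. By Nakayama's lemma for complete rings, $E^0BT$ is a finite $\Lambda$--module. Choose a prime $\mathfrak q$ of $E^0BT$ which lies over $\mathfrak p$. Then $O=E^0BT/\mathfrak q$ is a complete local domain over $k$.

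Let $\Gamma(O)$ be the maximal ideal of $O$ with the addition given by $\Gamma$. The Euler classes define a homomorphism $\chi\mapsto z(\chi)$ from the character group of $T$ to $\Gamma(O)$. A nonzero endomorphism of $\Gamma$ is a power of $x$ times a unit, so it is injective on $\Gamma(O)$. In particular, multiplication by 2 is injective, and $G$ acts freely on $\Gamma(O)\setminus\{0\}$.

Put $z_i=z(\lambda_i)$. For $g\in P$ the Chern classes of $V\otimes\CC$ agree with their images under $g$ modulo $\mathfrak p$. This says that
$$\prod_\chi\bigl(X-z(\chi)\bigr)=\prod_\chi\bigl(X-gz(\chi)\bigr)\quad\text{in }O[X],$$
where $\chi$ runs through the weights of $V$. Since $O$ is a domain, the multiset
$$Z=\{\pm z_1,\pm z_2,\pm z_3,\pm z_4\}$$
of points of $\Gamma(O)$ is invariant under $P$. It is also invariant under $-1$.

Modulo $\mathfrak q$ the class $r$ of a representation is the product of the series $h(z(\chi))$ over its weights. We have $h(0)=1$ and $h(gz)=h(z)$ for all $g\in G$. If all $z_i$ vanish, then $2z(\chi)=0$ and hence $z(\chi)=0$ for every $\chi$, so that $r(V)=r(\rho)=1$. Assume now that $Z$ contains a point $z\neq0$.

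For $p=2$ the orbit $Pz$ has eight elements and thus is all of $Z$. Up to order and signs, the $z_i$ are $z,\bi z,\bj z,\bk z$. For the weights $\chi$ of $U$ we get
$$2z(\chi)=(\pm1\pm\bi\pm\bj\pm\bk)z.$$
By \eqref{hurwitz} and the injectivity of 2, each of these $z(\chi)$ lies in $Gz$. Hence $r(V)=h(z)^8$ and $r(U)=h(z)^{16}$.

For $p=3$ the multiset $Z$ contains the six points $\pm\omega^jz$. There is no room for a second free orbit, so its two other members are zero. Up to order and signs, the $z_i$ are $z,\omega z,\omega^2z,0$. The eight sums $\pm1\pm\omega\pm\omega^2$ take the value 0 twice and each of the values $\pm2\omega^j$ once. Thus four weights of $U$ give the point 0, and the other twelve give points $\pm\omega^jz$. Hence $r(V)=h(z)^6$ and $r(U)=h(z)^{12}$.

In both cases \eqref{branch} yields $r(\rho)=r(V)\,r(U)=r(V)^3$ modulo $\mathfrak q$, and therefore modulo $\mathfrak p$.
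\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Set $m=3q|P|$ with $q$ as in Proposition \ref{cube}. Let $\pi:M\to B$ be a Cayley plane bundle with a string structure on $M$. Then $M$ is the quotient of a principal $F_4$--bundle over $B$ by $Spin(9)$, and so it carries the bundles $V$, $U$ and $\pi^*\rho$. We have $TM\cong\pi^*TB\oplus U$. By \eqref{branch} the stable normal bundle is
\begin{equation}\label{normal}
\nu_M=V-\pi^*(TB\oplus\rho).
\end{equation}

Suppose that a class in $E^0(BU(9)\times BU(26))$ vanishes on $BT$. Then its character vanishes on $BSpin(9)$, because the rational cohomology of this space injects into that of $BT$. Hence its restriction to $M$ is a torsion class. We obtain a $G$--equivariant ring map from $\Lambda$ to $E^0M$ modulo torsion. Let $A_0$ be the quotient of the latter ring by $\m$, and put $A=A_0[t]$. The map $\epsilon\int_M$ induces a $P$--invariant additive map $\varphi:A\to k[t]$.

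By Proposition \ref{cube} the element $y=(r(V)^3-\pi^*r(\rho))^q$ of $A^P$ satisfies the hypothesis of Lemma \ref{norm}. Since $A$ has characteristic $p$, we have
$$y^{|P|}=r(V)^m-\pi^*r(\rho)^{m/3}.$$
Apply the lemma with $b=\pi^*r(TB\oplus\rho)^{-m}$. Together with \eqref{normal} it gives
$$\gamma(M)=\varphi\bigl(r(V)^mb\bigr)=\epsilon\int_M\pi^*\bigl(r(\rho)^{m/3}\,r(TB\oplus\rho)^{-m}\bigr).$$
The integral of a class which comes from the base is zero by Proposition \ref{rigid}.
\end{proof}

\begin{remark}
For $p\geq5$ the group $P$ is trivial. Then there is no restriction on the multiset $Z$, and Proposition \ref{cube} fails. This is in accordance with \cite{McT}.
\end{remark}

\section{The cubical structure of the twisted orientation}\label{cubical}
We now have to show that $\gamma$ sees more than the Witten genus. In this section we prove the corresponding statement for $E$--homology classes in place of manifolds.

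The product $\sigma\cdot r^m$ is a second multiplicative Thom class for string bundles, which depends on the parameters $t$. In the language of \cite[Section 3]{LO}, the difference class of the two orientations is $r^m$. Pairing with the new Thom class and reducing by $\epsilon$ defines a ring homomorphism
$$\tau:E_*MString\lra k[t],\qquad \tau(a)=\epsilon\langle\sigma\cdot r^m,a\rangle .$$
The pairing is taken separately for each monomial in $t$. The result is a polynomial because $a$ comes from the Thom spectrum over a finite complex. By the Pontryagin--Thom construction, $\gamma$ is the composite of $\tau$ with the Hurewicz map.

Following Ando, Hopkins and Strickland \cite[Section 2]{AHS}, we consider the virtual bundle
$$\xi=(1-L_0)(1-L_1)(1-L_2)$$
over $X=(\CP)^3$. Its classifying map lifts to $BU\langle6\rangle$, so there are maps of Thom spectra
\begin{equation}\label{thom}
X^\xi\lra MU\langle6\rangle\lra MString.
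\end{equation}
A multiplicative class which takes the value $f(x)$ on the canonical line bundle, with $f(0)=1$, takes on $\xi$ the value
$$\Theta(f)=\frac{f(x_0+_\Gamma x_1)\,f(x_0+_\Gamma x_2)\,f(x_1+_\Gamma x_2)}{f(x_0)\,f(x_1)\,f(x_2)\,f(x_0+_\Gamma x_1+_\Gamma x_2)}.$$
This is the cubical structure of the class. Here and in the rest of the section all series are reduced modulo $\m$.

The complexification of the real bundle underlying a line bundle $L$ is $L\oplus\overline L$. Since $-1\in G$, we have $h([-1]x)=h(x)$ and thus $r(L)=h(x)^2$. So the cubical structure of our difference class is
\begin{equation}\label{rxi}
r(\xi)^m=\Theta(h)^{2m}\in k[t][\![x_0,x_1,x_2]\!].
\end{equation}

\begin{prop}\label{large}
The image of $E_*MU\langle6\rangle$ under $\tau$ has infinite transcendence degree over $k$.
\end{prop}
\begin{proof}
The Thom class $\sigma$ identifies $E_*X^\xi$ with $E_*X$. This module has a basis which is dual to the monomials in $x_0,x_1,x_2$. If we push a basis element forward along \eqref{thom} and apply $\tau$, we get the corresponding coefficient of \eqref{rxi}. Hence the image contains all coefficients of $\Theta(h)^{2m}$.

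Write $2m=q'e$, where $q'$ is a power of $p$ and $e$ is prime to $p$. The $q'$--th power of a coefficient of $\Theta(h)^e$ is a coefficient of $\Theta(h)^{2m}$. By Proposition \ref{leading} there are infinitely many $i$ for which $\Theta(h)^e$ has a coefficient of the form
$$\kappa_it_i+(\text{a polynomial in }t_1,\ldots,t_{i-1}),\qquad \kappa_i\in k^\times.$$
These coefficients are algebraically independent, and so are their $q'$--th powers.
\end{proof}

\section{String bordism modulo Cayley plane bundles}\label{manifolds}
In this section we show that the $E$--homology classes of the previous section are integral over classes of closed manifolds. Theorem \ref{main} will be a consequence.

Until the proof of that theorem all spectra are localized at $p$. Let $R$ be $MU\langle6\rangle$ if $p=2$ and $MString$ if $p=3$. In either case the ring map from $MU\langle6\rangle$ to $MString$ factors through $R$.

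\begin{thm}[Hovey and Ravenel {\cite[Corollary 2.2]{HR}}]\label{wedge}
There is a finite spectrum $Y$ with $d$ cells, all of even dimension, such that $R\wedge Y$ is a wedge of suspensions of $BP$. Here $d=8$ for $p=2$ and $d=3$ for $p=3$.
\end{thm}

Laures and Schuster \cite{LS} have combined this splitting with a difference class for another purpose. We note two consequences of it. The module $BP_*Y$ is free, so $BP_*R$ is torsion free. It is rationally even, and hence it is concentrated in even degrees. Moreover, the dual $DY$ has only even cells, so $R\wedge Y\wedge DY$ is again a wedge of suspensions of $BP$.

The next two lemmas adapt the method by which Hovey \cite{Hov} produced $v_n$--elements in bordism spectra.

\begin{lemma}\label{survive}
Every homogeneous primitive element of the comodule $BP_*R$ has a power which lies in the Hurewicz image.
\end{lemma}
\begin{proof}
Let $y$ be such an element. It lies on the zero line of the Adams--Novikov spectral sequence of $R$. The composite $S^0\to Y\wedge DY\to S^0$ has degree $d$. The $E_2$--term of $R\wedge Y\wedge DY$ vanishes in positive filtration, so $d$ annihilates the $E_2$--term of $R$ in positive filtration. By the Leibniz rule, if a class on the zero line survives to $E_j$, then its $d$--th power survives to $E_{j+1}$. Thus for every $j$ some power of $y$ survives to $E_j$.

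Let $\overline{BP}$ be the fibre of the unit map of $BP$. Consider the spectra $X$ for which $\overline{BP}^{\wedge l}\wedge X\to X$ is null for some $l$. They form a thick subcategory which contains $R\wedge Y$. Since $Y$ is rationally nontrivial, the sphere lies in the thick subcategory generated by $Y$ \cite[Theorem 7]{HS}. It follows that $\overline{BP}^{\wedge l}\wedge R\to R$ is null for some $l$. Then the map
$$\overline{BP}^{\wedge(l+1)}\wedge R\lra\overline{BP}\wedge R$$
in the Adams tower is null as well. If a class in $BP_*R$ survives to $E_{l+1}$, its boundary in $\pi_*(\overline{BP}\wedge R)$ lifts along this map and is therefore zero. So the class comes from $\pi_*R$.
\end{proof}

Let $I_2$ be the invariant ideal $(p,v_1)$ of $BP_*$.

\begin{lemma}\label{lift}
Every homogeneous primitive element of $BP_*R/I_2$ has a power which is the reduction of an element in the Hurewicz image.
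\end{lemma}
\begin{proof}
The module $H=BP_*(R\wedge Y)$ is free of rank $d$ over the commutative ring $BP_*R$, on generators of even degree. Its endomorphisms form the comodule $BP_*(R\wedge Y\wedge DY)$. If $y$ is primitive modulo $I_2$, then so is $y\cdot\mathrm{id}_H$.

The primitives of the extended comodule $BP_*BP/I_2$ are $BP_*/I_2$. Hence for a wedge of suspensions of $BP$ every primitive modulo $I_2$ comes from homotopy. So there is an element of $\pi_*(R\wedge Y\wedge DY)$ whose Hurewicz image $\phi$ is congruent to $y\cdot\mathrm{id}_H$. The endomorphism $\phi$ is induced by a self map of $R\wedge Y$ and thus commutes with the coaction.

The top exterior power of $BP_*Y$ is free of rank one, and its generator is primitive for degree reasons. Thus the top exterior power of $H$ over $BP_*R$ has a primitive generator, and $\det\phi$ is a primitive element of $BP_*R$. It reduces to $y^d$. Now Lemma \ref{survive} applies.
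\end{proof}

\begin{prop}\label{integral}
The ring $E_*R/\m$ is integral over the $E_*/\m$--subalgebra generated by the Hurewicz image of $\pi_*R$.
\end{prop}
\begin{proof}
Let $\GG$ be the automorphism group of the pair $(k,\Gamma)$. We use Morava's change of rings theorem in cohomological degree zero \cite{MR,Dev}: if $I_2$ annihilates a $BP_*BP$--comodule $N$, then $\GG$ acts on $E_*\otimes_{BP_*}N$ with finite orbits, and the invariants are the primitives of $v_2^{-1}N$. The theorem is usually stated for the Honda group over $\F_{p^2}$. Our version follows by extension of scalars, since $\Gamma$ is isomorphic to the Honda group over $k$.

For $N=BP_*R/I_2$ the tensor product is $E_*R/\m$, and $\GG$ acts by ring automorphisms. A homogeneous element is a root of the monic polynomial whose roots form its orbit. Each coefficient of this polynomial is invariant and so has the form $v_2^{-j}y$ for a homogeneous primitive $y$ of $N$. The class $v_2$ is a unit of $E_*/\m$, and $y$ is integral over the subalgebra by Lemma \ref{lift}.
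\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $p$. By Proposition \ref{integral} the domain $\tau(E_*R)$ is integral over the $k$--algebra generated by $\gamma(\pi_*R)$. By Proposition \ref{large} it has infinite transcendence degree. After clearing denominators prime to $p$, we find closed string manifolds $M_1,M_2,\ldots$ for which the polynomials $\gamma(M_i)$ are algebraically independent over $k$. They have positive dimension. Theorem \ref{obstruction} says that $\gamma$ factors through $MString_*/(p,\Cay,\Tors)$. So the $M_i$ are algebraically independent in this ring, which proves (1).

Replace $M_1,M_2,M_3$ by powers so that they have the same dimension $4n$. Their monomials of degree $j$ have Witten genera of weight $2nj$. The number of these monomials is quadratic in $j$, whereas the dimension of the space of modular forms of weight $2nj$ grows linearly. Hence there is a nonzero homogeneous polynomial $f$ with coprime integer coefficients such that $f(M_1,M_2,M_3)$ has Witten genus zero. The reduction of $f$ modulo $p$ is nonzero, so $\gamma$ does not vanish on this class, nor on any of its powers.

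The image of the class in $\pi_*tmf$ is a torsion element. Since $MU_*tmf$ is torsion free \cite{Mat}, the nilpotence theorem \cite{DHS} shows that this element is nilpotent. Passing to a power, we obtain a string manifold $N_p$ of positive dimension with $\sigma(N_p)=0$ and $\gamma(N_p)\neq0$.

Write $\gamma_p$ for the genus at the prime $p$. After taking further powers we may assume that $N_2$ and $N_3$ have the same dimension. Let $M$ represent $3[N_2]+2[N_3]$. Then $\sigma(M)=0$, and $\gamma_p(M)\neq0$ for both primes. If $a[M]^j$ lies in $\Cay+\Tors$, then $a\,\gamma_p(M)^j=0$ in the domain $k[t]$. So both primes divide $a$, which proves (2).

Finally, the constant term of $\gamma_p(D)$ is the value of the Witten genus of $D$ on the curve $C$. The discriminant of $C$ is not zero. Hence $\gamma_p(D)\neq0$, and the same argument proves (3).
\end{proof}

\appendix
\section{The Witten class along the Cayley plane}\label{fibre}
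The following vanishing result is known, see \cite{St96} and \cite{McT}. We prove it in the form in which it was used in Section \ref{classes}.

\begin{prop}\label{rigid}
Let $\pi:M\to B$ be a Cayley plane bundle with a string structure on $M$. Then $\int_M\pi^*b=0$ for all $b\in E^0B$.
\end{prop}
\begin{proof}
Since $F_4$ is connected, the fibres are oriented, and so is $B$. Let $\pi_!$ denote integration along the fibre in rational cohomology. Formula \eqref{RR} gives
$$\int_M\pi^*b=\langle ch(b)\,\Wit(TB)\,\pi_!\Wit(U),[B]\rangle .$$
It suffices to show that $\pi_!\Wit(U)$ vanishes for the universal bundle over $BF_4$. This may be checked after restriction to $BT$.

Introduce rational coordinates by
$$\lambda_1=y_1+y_2,\quad\lambda_2=y_1-y_2,\quad\lambda_3=y_3+y_4,\quad\lambda_4=y_3-y_4.$$
The vector representation and the two half spin representations of $Spin(8)$ correspond to the three ways of splitting $\{1,2,3,4\}$ into two pairs. The weights are the $\pm y_i\pm y_j$ for the two pairs $\{i,j\}$. Put $[ij]=s(y_i+y_j)\,s(y_i-y_j)$ and
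$$s_1=[12][34],\qquad s_2=[13][42],\qquad s_3=[14][23].$$
The torus has three fixed points in $\OP$. Their tangent spaces are the three sums of two of these representations \cite{Ad}. Hence the localization formula \cite{AB} reads
\begin{equation}\label{local}
\pi_!\Wit(U)=\frac{\delta_1s_1+\delta_2s_2+\delta_3s_3}{s_1s_2s_3}
\end{equation}
with signs $\delta_i$ which do not depend on the odd series $s$.

For any four quantities $a_i$ we have
\begin{equation}\label{three}
(a_1-a_2)(a_3-a_4)+(a_1-a_3)(a_4-a_2)+(a_1-a_4)(a_2-a_3)=0.
\end{equation}
Replace $s(z)$ by $z$ for a moment. Then the left side of \eqref{local} is $\pi_!1=0$. Moreover, $s_1$ and $s_2$ are linearly independent, and \eqref{three} for $a_i=y_i^2$ gives $s_1+s_2+s_3=0$. So the three signs are equal.

For the sigma function one has $[ij]=s(y_i)^2s(y_j)^2(\wp(y_j)-\wp(y_i))$, see \cite[Chapter XX]{WW}. Hence \eqref{three} for $a_i=\wp(y_i)$ shows that $s_1+s_2+s_3=0$ in this case, too.
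\end{proof}

\section{Leading coefficients of the cubical structure}\label{coeff}
We keep the notation of Section \ref{cubical}. In particular, all series are reduced modulo $\m$.

\begin{prop}\label{leading}
Let $e$ be prime to $p$, let $n=|G|$, and let $i=1+p^j+p^{2j}$ with $j\geq5$. Then the coefficient of $x_0^{n}x_1^{np^j}x_2^{np^{2j}}$ in $\Theta(h)^e$ is the sum of a nonzero scalar multiple of $t_i$ and a polynomial in $t_1,\ldots,t_{i-1}$.
\end{prop}
\begin{proof}
The series $w$ starts with $cx^n$ for some $c\in k^\times$. Set $l=ni$ and $h'=1+t_1w+\cdots+t_{i-1}w^{i-1}$. Modulo terms of degree greater than $l$ we have $h\equiv h'\cdot(1+c^it_ix^l)$. The operation $\Theta$ is multiplicative, and the formal sum agrees with the ordinary sum to first order. So, to the same precision,
$$\Theta(h)^e\equiv\Theta(h')^e+e\,c^it_i\Bigl(\sum_{\alpha<\beta}(x_\alpha+x_\beta)^l-\sum_\alpha x_\alpha^l-(x_0+x_1+x_2)^l\Bigr).$$
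The first summand involves only $t_1,\ldots,t_{i-1}$. Our monomial has degree $l$ and contains all three variables. Its coefficient in the second summand is therefore
$$-e\,c^i\,t_i\,\frac{l!}{n!\,(np^j)!\,(np^{2j})!}.$$
Since $n<p^5$, the numbers $n$, $np^j$ and $np^{2j}$ are added in base $p$ without carries. By Kummer's theorem the multinomial coefficient is prime to $p$.
\end{proof}

\end{document}
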